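\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Lab}{Lab}
\newcommand{\dl}{\,\mathrm{d}\lambda}

\begin{document}
\title{Lifting Solutions over Random Groups: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Massalha proved that, for a fixed system of equations and any density
$d<\frac12$, with overwhelming probability every solution in the random group
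is the image of a solution in the free group. We give a short combinatorial
proof. It quotes only Ollivier's isoperimetric inequality and the resulting
hyperbolicity constant, and it uses no limit groups, real trees, JSJ
decompositions or shortening. The proof treats at once all the systems of
length at most a constant times $l/\ln l$, where $l$ is the length of the
relators. This order of magnitude is best possible.
\end{abstract}

\tableofcontents

\section{Introduction}

Tarski asked whether the non-abelian free groups of finite rank all have the
same first order theory. By the work of Sela \cite{Se} and of Kharlampovich and
Myasnikov \cite{KM}, they do. One may then ask whether a single sentence can
tell a typical finitely presented group from a free group. Gromov's density
model \cite{Gr} gives a meaning to the word ``typical'': one divides the free
group $F_k$ by about $(2k-1)^{dl}$ random relators of length $l$, and lets $l$
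grow. For $d<\frac12$ the quotient is infinite and hyperbolic with overwhelming
probability, while for $d>\frac12$ it has at most two elements.

Knight conjectured, for presentations with few relators, that no sentence makes
such a distinction. In the density model, Kharlampovich and Sklinos proved this
for universal and for $\forall\exists$ sentences when $d<\frac1{16}$
\cite{KS1,KS2}. Massalha proved it for universal sentences and for sentences of
minimal rank when $d<\frac12$ \cite{Ma1,Ma2}. Arbitrary sentences are the
subject of the preprint \cite{KMS}. These results rest on a lifting theorem,
which in the full range of densities is the main theorem of \cite{Ma1}.

\begin{thm}\label{thm:massalha}
(S. Massalha, \cite[Theorem 1.3]{Ma1}) Fix $k\geq2$, $0\le d<\frac12$, and a
system of equations $\Sigma$, possibly with constants from $F_k$. With
overwhelming probability, the random presentation $\pi:F_k\to\Gamma$ of density
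$d$ maps the set of solutions of $\Sigma$ in $F_k$ onto the set of solutions of
$\Sigma$ in $\Gamma$.
\end{thm}

The proof in \cite{Ma1} has three parts. Short solutions are lifted by reducing
and enumerating decorated Van-Kampen diagrams. Further surgery on such diagrams
bounds the overlap of the axes of non-commuting elements. Long solutions are
then treated by passing to limit actions on real trees, and applying the Rips
machine, JSJ decompositions, the shortening argument and a descending chain
condition. The other proofs of lifting theorems of this kind that we know also
go through real trees and shortening. This is the method of \cite{KS1}, whose
extension to $d<\frac12$ is the subject of an appendix to \cite{KMS}. It is
also the method of Coulon, Fournier-Facio and Ho \cite{CFH}, who treat small
cancellation quotients of hyperbolic groups.

In this paper we prove Theorem \ref{thm:massalha} by counting subwords and
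edges. Apart from Ollivier's isoperimetric inequality and hyperbolicity
constant, which are used in \cite{Ma1} as well, we need a single union bound.
The rest of the argument takes place in one fixed group, and for this reason it
gives a uniform statement. We write $|\Sigma|$ for the total length of the
equations of $\Sigma$, as words in the variables and the generators of $F_k$.

\begin{thm}\label{thm:main}
(Main Theorem) For $k\geq2$ and $0\le d<\frac12$ there is a constant $c_0>0$
such that the following holds with overwhelming probability for the random
group $\Gamma$ of level $l$ and density $d$. For every system $\Sigma$ with
$|\Sigma|\le c_0\,l/\ln l$, every solution of $\Sigma$ in $\Gamma$ is the image
of a solution of $\Sigma$ in $F_k$.
\end{thm}

The proof has two steps. Given a solution in $\Gamma$, choose preimages in
$F_k$ for the values of the variables. Each equation then evaluates to a
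product of conjugates of relators, and we call the least total number of
factors the \emph{area} of this choice. In the first step we show that a small
area can be reduced to zero, by a substitution that kills one relator at a
time. In the second step we show that every solution, however long, has
preimages of area $O(|\Sigma|)$. For this we attach to each geodesic a set of
relator cells, its \emph{hull}, which maximizes
\[
\lambda l\cdot(\text{number of cells})-(\text{number of their edges outside the geodesic})
\]
for a parameter $\lambda$ slightly larger than $\frac12$. Collapsing the hull
gives a preimage of the element that the geodesic represents. By
differentiating the maximum in $\lambda$, we find that these preimages respect
each multiplication up to an error whose average area is bounded.

Several of the ideas come from elsewhere. The substitution in the first step
follows Merzlyakov \cite{Me}, in a form modeled on the counting quasimorphisms
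of Brooks \cite{Br}. It takes the place of the general reduction of diagrams in
\cite{Ma1}. The second step is modeled on the canonical representatives of Rips
and Sela \cite{RS}, who also choose a parameter to suit a given finite set of
triangles. Their general bounds involve the volumes of balls, which here are
exponential in $l$, so we need a different construction. The hull is an
analogue of Hrushovski's self-sufficient closure \cite{Hr}. The comparison of
two energies through their derivatives in a parameter is familiar from
statistical mechanics, for example from \cite{AW}. The union bound uses the
parsing of Ziv and Lempel \cite{ZL}. Lemma \ref{lem:edges} is a version of the
non-planar isoperimetric inequality of Odrzyg\'o\'zd\'z \cite{Od} (see also
\cite{Ts}), and its proof sorts the relators by multiplicity, as in \cite{Ol1}.
Gruber and Mackay \cite{GM} used an inequality of this type to bound the number
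of parallel geodesics in random triangular groups, at densities up to about
$0.38$. None of these results is assumed below.

Section \ref{sec:model} recalls the model and contains all the probability. In
Section \ref{sec:small} we carry out the first step. In Section \ref{sec:cells}
we show that sets of cells of linear growth can be collapsed by a local rule,
and in Section \ref{sec:hulls} we construct the hulls. The Main Theorem is
proved in Section \ref{sec:lifting}. In Section \ref{sec:consequences} we
deduce Theorem \ref{thm:massalha} and its application to sentences, and we show
that the order $l/\ln l$ cannot be improved.

\section{The Gromov Density Model}\label{sec:model}

Fix $k\geq2$, a basis $a=(a_1,\dots,a_k)$ of $F_k$, and a density
$0\le d<\frac12$. Put
\[
\epsilon=\tfrac15\left(\tfrac12-d\right).
\]
All constants, including those implied by $O(\cdot)$, depend only on $k$ and
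$d$. We always assume that $l$ is large in terms of $k$ and $d$.

\begin{defn}
Let $S_l$ be the set of cyclically reduced words of length $l$ in $F_k$. The
\emph{random group of level $l$ and density $d$} is
$\Gamma=\langle a:\mathcal R\rangle$, where $\mathcal R$ is a tuple of
$\lfloor|S_l|^d\rfloor$ independent uniform elements of $S_l$, the
\emph{relators}. We denote the projection by $\pi:F_k\to\Gamma$ and the Cayley
graph by $X$. A property holds \emph{with overwhelming probability} if its
probability tends to $1$ as $l\to\infty$.
\end{defn}

For $v\in F_k$, let $\Area(v)$ be the least number of conjugates of relators
and their inverses whose product is $v$. Put $\Area(v,v')=\Area(v^{-1}v')$,
which is finite exactly when $\pi(v)=\pi(v')$. This function is symmetric,
satisfies the triangle inequality, and is invariant under multiplication on
either side. In particular,
\begin{equation}\label{eq:area}
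\Area(v_1v_2,v_1'v_2')\le\Area(v_1,v_1')+\Area(v_2,v_2').
\end{equation}

\subsection{The Isoperimetric Inequality}

\begin{thm}\label{thm:ollivier}
(Y. Ollivier, \cite{Ol1}, \cite[Theorem 2 and Corollary 3]{Ol2}) There is a
constant $C_0$ such that the following hold with overwhelming probability.
\begin{enumerate}
\item Every word $v$ with $\pi(v)=1$ bounds a Van-Kampen diagram with at most
$C_0|v|/l$ faces.
\item Geodesic triangles in $X$ are $C_0l$-thin. That is, if the corners are
$x,x',x''$, then two points of $[x,x']$ and $[x,x'']$ whose distances from $x$
are equal, and at most the Gromov product $(x'|x'')_x$, lie within $C_0l$ of
each other.
\end{enumerate}
\end{thm}

By Point 1, a non-empty reduced word of length less than $l/C_0$ is non-trivial
in $\Gamma$. We refer to this as the \emph{girth bound}.

\begin{rem}
In \cite{Ol2} the relators are only required to be reduced. This makes no
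difference. The inequality proved there holds for all reduced diagrams, so it
passes to subsets of the relators, and our sample can be extracted from a
sample of reduced words of slightly larger density. Hyperbolicity is deduced
from that inequality. The usual definitions of the hyperbolicity constant agree
up to universal factors \cite[III.H.1]{BH}.
\end{rem}

\subsection{Counting Subwords of Relators}

Put $s=\lceil10\epsilon^{-1}\ln l\rceil$. A \emph{block} is a reduced word $u$
of length $s$, considered up to inversion. It \emph{occurs} in a word wherever
$u$ or $u^{-1}$ is a subword.

\begin{lem}\label{lem:blocks}
With overwhelming probability, for every $1\le n\le l$, any $n$ entries of
$\mathcal R$ contain together at least $(\frac12+4\epsilon)nl$ distinct blocks.
\end{lem}

\begin{proof}
Put $m=2k-1$. We count the $n$-tuples in $S_l$ that have fewer blocks. Scan the
words of such a tuple in order, from left to right. If a block starts at the
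current position, and the same block starts at some earlier position, record a
\emph{pointer} and advance by $s$ letters. The pointer consists of the two
positions and a sign, which tells whether the two subwords are equal or
inverse. Otherwise, record the current letter and advance by one. The tuple can
be recovered from the records, letter by letter. This is so even when the two
subwords of a pointer overlap, because the sign is then positive: an overlap of
$u^{-1}$ with $u$ would be a non-empty reduced word equal to its own inverse.

There are at most $nl/s$ pointers, each with at most $2l^4$ possible values.
Hence there are at most $l^{5nl/s}\le m^{\epsilon nl/2}$ lists of pointers. The
list determines the positions of the recorded letters. Each such position
starts the first occurrence of a block, or is among the last $s$ positions of a
word, so there are at most $(\frac12+4\epsilon)nl+ns$ of them. Given the
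preceding letters, a recorded letter has at most $m$ values, or $m+1\le m^2$ at
the start of a word. So the number of tuples is at most
\[
m^{(\frac12+\frac92\epsilon)nl+ns+n}.
\]
There are at most $|S_l|^{dn}$ ways to choose $n$ distinct entries of
$\mathcal R$, and each choice is uniformly distributed in $S_l^n$. Since
$|S_l|\geq m^{l-1}$ and $1-d=\frac12+5\epsilon$, the statement fails for $n$
with probability at most $(m^{s+2-\epsilon l/2})^n$. The sum of these bounds
over $n\geq1$ tends to $0$.
\end{proof}

Until the end of Section \ref{sec:lifting}, we fix a presentation that
satisfies the conclusions of Theorem \ref{thm:ollivier} and Lemma
\ref{lem:blocks}. By the case $n=2$ of the lemma, its relators are distinct
words.

\section{Lifting Solutions of Small Area}\label{sec:small}

\begin{defn}
A \emph{system of equations} $\Sigma$ is a set of words $w(y,a)$ in the
variables $y=(y_1,\dots,y_q)$ and the constants $a$. A \emph{solution} is a
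value of $y$ that makes all of them trivial. If $\Sigma$ is finite, the
\emph{area} of a tuple $\tilde y\in F_k^q$ is
\[
\Area_\Sigma(\tilde y)=\sum_{w\in\Sigma}\Area(w(\tilde y,a)).
\]
\end{defn}

\begin{thm}\label{thm:small}
Suppose that $N=\Area_\Sigma(\tilde y)$ satisfies
$s(|\Sigma|+3N)\le\epsilon l$. Then $\pi(\tilde y)$ is the image of a solution
of $\Sigma$ in $F_k$.
\end{thm}

\begin{proof}
If $N=0$, then $\tilde y$ is a solution. Assume that $N>0$. By induction, it
suffices to find a tuple with the same image and a smaller area. For each
$w\in\Sigma$, write an identity in $F_k$
\begin{equation}\label{eq:identity}
w(\tilde y,a)=\prod_i z_i\,r_i^{\pm1}z_i^{-1},\qquad r_i\in\mathcal R,
\end{equation}
with $N$ factors in total. Let $n\le l$ be the number of distinct relators that
appear. These relators contain at most $nl$ occurrences of blocks, and at least
$(\frac12+4\epsilon)nl$ distinct blocks. Hence at least $8\epsilon nl$ blocks
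occur in them exactly once. One of the $n$ relators, say $r$, contains at least
$8\epsilon l$ of these blocks.

Evaluating both sides of all the identities \eqref{eq:identity} from left to
right takes at most $|\Sigma|+3N$ multiplications. Each of them has the form
\[
(v_1\cdot v_2)\,(v_2^{-1}\cdot v_3)=v_1\cdot v_3,
\]
where the three concatenations marked by a dot are reduced. Call a block
\emph{cut} if it has an occurrence that straddles one of these dots. At most
$3s(|\Sigma|+3N)\le3\epsilon l$ blocks are cut. So we can write $r=r'ur''$,
where the block $u$ is not cut and has no other occurrence in the $n$ relators.

Put $t=(ur''r')^{-1}$, so that $\pi(t)=1$. Define a map $\phi:F_k\to F_k$ as
follows. In the reduced word $v$, simultaneously insert $t$ just before every
subword $u$, and $t^{-1}$ just after every subword $u^{-1}$. Let $\phi(v)$ be
the resulting element. Then
\[
\pi\circ\phi=\pi,\qquad\phi(v^{-1})=\phi(v)^{-1},\qquad\phi(a_i)=a_i.
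\]
Since $u$ is not cut, $\phi$ respects each of our multiplications:
\[
\phi(v_1v_2)\,\phi(v_2^{-1}v_3)
=\phi(v_1)\phi(v_2)\phi(v_2)^{-1}\phi(v_3)=\phi(v_1v_3).
\]
Applying $\phi$ to \eqref{eq:identity} therefore gives
\[
w(\phi(\tilde y),a)=\prod_i\phi(z_i)\,\phi(r_i)^{\pm1}\phi(z_i)^{-1}.
\]
Now $\phi(r)=r'tur''=1$, and $\phi$ fixes the other $n-1$ relators. Hence
$\Area_\Sigma(\phi(\tilde y))<N$.
\end{proof}

\section{Sets of Cells in the Cayley Graph}\label{sec:cells}

\begin{defn}
A \emph{cell} is a pair $c=(x,r)$, where $x$ is a vertex of $X$, the
\emph{base} of $c$, and $r$ is a relator. Its \emph{boundary} $\partial c$ is
the closed path that starts at $x$ and reads $r$. This path stays within $l/2$
of $x$, and it need not be embedded.

All the sets of cells that we consider are finite. For such a set $A$, let
$E(A)$ be the set of unoriented edges traversed by the boundaries of its cells.
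Let $X_A$ be the $2$-complex obtained from $X$ by attaching a disk along each
of these boundaries. An edge is \emph{free in $A$} if these boundaries, taken
together, traverse it exactly once.
\end{defn}

The boundaries have total length $l|A|$. So among any more than $\frac12l|A|$
edges of $E(A)$, at least one is free in $A$.

\subsection{Counting Edges}

Call a non-backtracking path of length less than $l/(2C_0)$ an \emph{arc}. By
the girth bound, arcs are embedded, and the intersection of two arcs is empty
or connected. The boundary of a cell is a concatenation of $O(1)$ arcs. In
particular, it passes through each vertex $O(1)$ times.

\begin{lem}\label{lem:edges}
Let $n_0$ be a constant. For large $l$, every set $B$ of at most $n_0$ cells
satisfies
\[
|E(B)|\geq(\tfrac12+3\epsilon)l|B|.
\]
\end{lem}

\begin{proof}
Assume that $B\neq\emptyset$. Let $P$ be the set of paths of length $s$ in $X$,
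up to reversal, that are subpaths of boundaries of cells of $B$. For $j\geq1$,
let $R_j$ be the set of relators that belong to at least $j$ cells of $B$. If a
block $u$ occurs in a relator of $R_j$, then $u$ labels at least $j$ members of
$P$. Indeed, the $j$ cells give paths that read $u$ from distinct vertices, and
$u\neq u^{-1}$. Hence, by Lemma \ref{lem:blocks},
\[
|P|\geq\sum_{j\geq1}\#\{\text{blocks that occur in }R_j\}
\geq(\tfrac12+4\epsilon)l\sum_{j\geq1}|R_j|=(\tfrac12+4\epsilon)l|B|.
\]
The graph $E(B)$ is a union of $O(1)$ arcs, and each of its vertices of degree
at least $3$ is an endpoint of the intersection of two of them. So there are
$O(1)$ such vertices, and $O(s)$ members of $P$ contain one. Any other member
of $P$, with either orientation, is determined by its first oriented edge. Thus
$|P|\le|E(B)|+O(s)\le|E(B)|+\epsilon l$.
\end{proof}

\subsection{Sparse Sets of Cells}

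\begin{defn}
For a set of cells $A$, a vertex $x$ and an integer $j\geq1$, let $A(x,j)$ be
the set of cells of $A$ based within $jl$ of $x$. We say that $A$ is
\emph{$M$-sparse} if $|A(x,j)|\le Mj$ for all $x$ and $j$.
\end{defn}

A subset of an $M$-sparse set is $M$-sparse, and a union of two $M$-sparse sets
is $2M$-sparse. Two cells that share an edge are based within $l$ of each
other, so
\begin{equation}\label{eq:collar}
E(A(x,j))\cap E(A\setminus A(x,j+1))=\emptyset.
\end{equation}
Geodesics will always join vertices, and they may have length zero. We identify
a geodesic triangle with its boundary loop.

\begin{lem}\label{lem:filling}
There is a constant $W$ such that every geodesic triangle is null-homotopic in
$X_D$ for some $W$-sparse set $D$.
\end{lem}

\begin{proof}
Consider a corner $x$ and a multiple $il$ that does not exceed the Gromov
product at $x$. Join by a geodesic the two points at distance $il$ from $x$ on
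the sides at $x$, and do so for all such $x$ and $i$. By thinness, this divides
the triangle into loops of length $O(l)$, namely three rows of quadrilaterals
and one central hexagon. Fill each loop by a Van-Kampen diagram with $O(1)$
faces, and let $D$ be the set of cells given by all these faces. Each cell lies
within $O(l)$ of its loop. The quadrilaterals of a row are spaced $l$ apart
along a geodesic, so a ball of radius $jl+O(l)$ meets $O(j)$ loops.
\end{proof}

Put $\kappa=\frac{1+2\epsilon}{1+4\epsilon}<1$. We fix an integer $W$ as in
Lemma \ref{lem:filling}, with $W\geq18/(1-\kappa)^2$.

\begin{lem}\label{lem:private}
There is a constant integer $J$ with the following property. If $A$ is
$2W$-sparse and $x$ is the base of a cell of $A$, then some non-empty
$B\subset A(x,J)$ satisfies
\[
|E(B)\setminus E(A\setminus B)|\geq(\tfrac12+2\epsilon)l|B|.
\]
Consequently, $|E(A)|\geq(\frac12+2\epsilon)l|A|$ for every $2W$-sparse set
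$A$.
\end{lem}

\begin{proof}
Put $\theta=\frac{1+6\epsilon}{1+4\epsilon}>1$, and choose $J$ with
$\theta^{J-1}>2WJ$. Since $|A(x,1)|\geq1$ and $|A(x,J)|\le2WJ$, there is $j<J$
with $|A(x,j+1)|\le\theta|A(x,j)|$. Take $B=A(x,j+1)$. By \eqref{eq:collar} and
by Lemma \ref{lem:edges} with $n_0=2WJ$,
\[
|E(B)\setminus E(A\setminus B)|\geq|E(A(x,j))|
\geq(\tfrac12+3\epsilon)l|B|/\theta=(\tfrac12+2\epsilon)l|B|.
\]
The last assertion follows by induction on $|A|$, applied to $A\setminus B$.
\end{proof}

\subsection{Collapsing a Sparse Set}

A \emph{labeling} assigns an element of $F_k$ to each oriented edge of $X$,
with inverse elements on opposite orientations. It extends to paths by
multiplication. We denote by $\Lab$ the usual labeling by the letters
$a_i^{\pm1}$.

\begin{lem}\label{lem:collapse}
There are a constant integer $L\geq J+1$, and a labeling $\rho_A$ for each
$W$-sparse set $A$, with the following properties.
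\begin{enumerate}
\item $\rho_{gA}(ge)=\rho_A(e)$ for every $g\in\Gamma$ and every edge $e$.
\item $\rho_A$ is trivial on every loop that is null-homotopic in $X_A$.
\item $\Area(\rho_A(e),\Lab(e))=O(1)$ for every edge $e$.
\item Let $\gamma$ be a geodesic, and let $A'\subset A$. If $n$ cells of
$A\setminus A'$ are based within $Ll$ of $\gamma$, then
$\Area(\rho_A(\gamma),\rho_{A'}(\gamma))=O(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
We remove the cells of $A$ in rounds. In each round, we simultaneously remove
every cell $c$ that has an edge which is free in the current set, and we let
$e(c)$ be the first such edge along $\partial c$. Suppose that a cell based at
$x$ is still present. Lemma \ref{lem:private}, applied to the current set,
gives $B\subset A(x,J)$ with more than $\frac12l|B|$ edges that belong to no
current cell outside $B$. One of these edges is free, so the round removes a
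cell of $A(x,J)$. Hence all the cells are gone after $T=WJ$ rounds.

Now start with $\Lab$, and go through the rounds in reverse order. For each
cell $c$ removed in the round, change the label of $e(c)$ to the unique element
that makes the label of $\partial c$ trivial. This is possible because
$\partial c$ traverses $e(c)$ once. The edge $e(c)$ lies in no other cell
removed in the same or in a later round, so the labels of those cells are not
disturbed. Let $\rho_A$ be the final labeling. It is trivial on the boundary of
every cell of $A$, which gives Point 2. The construction is equivariant, which
gives Point 1.

Let the \emph{error} of an edge $e$ be $\Area(\rho_A(e),\Lab(e))$. By
\eqref{eq:area}, the error of $e(c)$ is at most $1$ plus the sum of the errors
along the rest of $\partial c$. The only non-zero terms of this sum come from
edges $e(c')$ with $c'$ removed later than $c$. There are at most $W$ such
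edges in $\partial c$, each traversed $O(1)$ times. Since the number of rounds
is bounded, Point 3 follows.

Whether a cell is removed in a given round, and through which edge, depends
only on the current cells based within $l$ of its base. The new label of $e(c)$
depends only on the labels along $\partial c$. Each of the two phases has at
most $T$ rounds, so $\rho_A(e)$ depends only on the cells of $A$ based within
$Ll$ of $e$, where $L=2T+1$. Thus, if $\rho_A(e)\neq\rho_{A'}(e)$ for an edge
$e$ of $\gamma$, then $e$ is within $Ll$ of the base of one of the $n$ cells in
Point 4. Moreover, $e$ has the form $e(c)$ in the construction for $A$ or for
$A'$. By sparseness there are $O(n)$ such edges, and $\gamma$ traverses each of
them once. Point 4 now follows from Point 3 and \eqref{eq:area}.
\end{proof}

\section{Hulls of Geodesics in Random Groups}\label{sec:hulls}

\subsection{Construction of the Hull}

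Put $I=[\frac12,\frac12+\epsilon]$, and let $\lambda\in I$. In this section,
each of $Y$ and $Y'$ denotes a union of at most three geodesics, regarded as a
set of edges. For a $2W$-sparse set $A$, put
\[
f_{Y,\lambda}(A)=\lambda l|A|-|E(A)\setminus Y|.
\]
We have $f_{Y,\lambda}(\emptyset)=0$, and
$f_{Y,\lambda}(A)\le|Y|-\epsilon l|A|$ by Lemma \ref{lem:private}. So in
maximizing $f_{Y,\lambda}$ we need only consider sets of size at most
$|Y|/(\epsilon l)$. These give finitely many affine functions of $\lambda$.
Hence the maximum
\[
G_Y(\lambda)=\max\{f_{Y,\lambda}(A):A\text{ is }2W\text{-sparse}\}
\]
exists, and $G_Y$ is continuous and piecewise affine on $I$.

\begin{defn}
A \emph{hull} of $Y$, for the parameter $\lambda$, is a $2W$-sparse set that
attains this maximum and has the largest cardinality among such sets. A set of
cells $A$ is \emph{attached} to a set of edges $Z$ if
\[
|E(B)\setminus(Z\cup E(A\setminus B))|\le\lambda l|B|
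\qquad\text{for all }B\subset A.
\]
\end{defn}

The next lemma shows that a hull is sparser than it was required to be. This
leaves room to compare it with larger sets.

\begin{lem}\label{lem:hull}
Let $H$ be a hull of $Y$, and put $\overline Y=Y\cup E(H)$.
\begin{enumerate}
\item $H$ is attached to $Y$, and its cells are based within $(J+1)l$ of $Y$.
\item $H$ is $W$-sparse.
\item If $B$ is non-empty, $W$-sparse and disjoint from $H$, then
$|E(B)\setminus\overline Y|>\lambda l|B|\geq\frac12l|B|$.
\item $H$ contains every $W$-sparse set that is attached to a subset of
$\overline Y$.
\end{enumerate}
\end{lem}

\begin{proof}
To say that $H$ is attached to $Y$ is to say that
$f_{Y,\lambda}(H\setminus B)\le f_{Y,\lambda}(H)$ for all $B\subset H$, which
holds by maximality. Let $x$ be the base of a cell of $H$. Lemma
\ref{lem:private} gives $B\subset H(x,J)$ with more than $\lambda l|B|$ edges
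outside $E(H\setminus B)$. Since $H$ is attached to $Y$, one of these edges is
in $Y$. This proves Point 1.

For Point 2, let $x$ be any vertex, and put $h_j=|H(x,j)|$. The set $E(H(x,j))$
lies in a ball of radius $(j+\frac12)l$, so it contains at most
$3(2j+1)l\le9jl$ edges of $Y$. By \eqref{eq:collar} and by attachment, applied
with $B=H(x,j+1)$, it contains at most $\lambda lh_{j+1}$ other edges. Lemma
\ref{lem:private} now gives
\[
(\tfrac12+2\epsilon)h_j\le(\tfrac12+\epsilon)h_{j+1}+9j,
\qquad\text{so}\qquad h_j\le\kappa h_{j+1}+18j.
\]
We iterate this inequality. Since $H$ is finite and $\kappa<1$, we obtain
\[
h_j\le18\sum_{i\geq0}\kappa^i(j+i)\le\frac{18j}{(1-\kappa)^2}\le Wj.
\]

In Point 3, the set $H\cup B$ is $2W$-sparse by Point 2, and it is larger than
$H$. Hence $f_{Y,\lambda}(H\cup B)<f_{Y,\lambda}(H)$, which is the required
inequality.

For Point 4, let $A$ be $W$-sparse and attached to $Z\subset\overline Y$, and
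put $B=A\setminus H$. Then $Z\cup E(A\setminus B)\subset\overline Y$, so
$|E(B)\setminus\overline Y|\le\lambda l|B|$. By Point 3, $B$ is empty.
\end{proof}

By Points 1, 2 and 4, any two hulls of $Y$ contain each other. So the hull is
unique, and we denote it by $H_\lambda(Y)$. It follows that
$H_\lambda(gY)=gH_\lambda(Y)$ for $g\in\Gamma$. The same three points give
\begin{equation}\label{eq:monotone}
Y'\subset\overline Y\quad\Longrightarrow\quad H_\lambda(Y')\subset H_\lambda(Y).
\end{equation}

For a particular $\lambda$, nothing prevents a few additional edges from
enlarging the hull far away from them. On average this does not happen.

\begin{lem}\label{lem:average}
The set $H_\lambda(Y)$ is piecewise constant in $\lambda$. If $Y'\subset Y$,
then
\[
\int_I|H_\lambda(Y)\setminus H_\lambda(Y')|\dl\le\frac{|Y\setminus Y'|}{l}.
\]
\end{lem}

\begin{proof}
Consider an open interval on which $G_Y$ is affine. A set that attains the
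maximum at one point of this interval attains it throughout. So $H_\lambda(Y)$
is constant there, and the derivative of $G_Y$ is $l|H_\lambda(Y)|$. The same
holds for $Y'$, and $H_\lambda(Y')\subset H_\lambda(Y)$. Hence $l$ times the
integral is the increment of $G_Y-G_{Y'}$ over $I$. But
$0\le f_{Y,\lambda}-f_{Y',\lambda}\le|Y\setminus Y'|$, and therefore
$0\le G_Y-G_{Y'}\le|Y\setminus Y'|$.
\end{proof}

\subsection{Hulls of Triangles}

\begin{lem}\label{lem:third}
Let $\Delta$ be a geodesic triangle, two of whose sides lie in $Y$, and put
$H=H_\lambda(Y)$. Then the third side $\gamma$ lies in $\overline Y$, and
$\Delta$ is null-homotopic in $X_H$.
\end{lem}

\begin{proof}
Let $D$ be given by Lemma \ref{lem:filling}. As a cycle with coefficients in
$\mathbb Z/2\mathbb Z$, the triangle $\Delta$ is the sum of the boundaries of
some of the cells of $D$. Let $B$ consist of those among them that are not in
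$H$. Let $Z$ be the set of edges that the boundaries of the cells of $B$
traverse an odd number of times in total. Then $Z$ is a cycle modulo $2$, and
$Z\setminus\overline Y=\gamma\setminus\overline Y$.

Consider two consecutive spheres about the initial vertex of $\gamma$. An even
number of edges of the cycle $Z$ join these spheres, and at most one of them is
in $\gamma$. Every edge of $\gamma$ joins two such spheres, so
$|Z\cap\gamma|\le\frac12|Z|$. The edges of $E(B)\setminus Z$ are traversed at
least twice. Hence
\[
|E(B)\setminus\overline Y|\le\tfrac12|Z|+\tfrac12(l|B|-|Z|)=\tfrac12l|B|.
\]
By Point 3 of Lemma \ref{lem:hull}, $B$ is empty. So $Z$ is empty, and
$\gamma\subset\overline Y$.

Now let $B'\subset D\setminus H$ be a minimal set for which $\Delta$ is
null-homotopic in $X_{H\cup B'}$, and suppose that $B'\neq\emptyset$. By the
same Point 3, some edge $e\notin\overline Y$ is free in $B'$. It lies neither
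in $\Delta$ nor in a cell of $H$. Collapsing its cell $c$ through $e$ maps
$X_{H\cup B'}$ into $X_{H\cup(B'\setminus\{c\})}$ and fixes $\Delta$. This
contradicts the minimality of $B'$.
\end{proof}

\begin{lem}\label{lem:side}
Let $\gamma$ be a side of a geodesic triangle $\Delta$. Let $n(\lambda)$ be the
number of cells of $H_\lambda(\Delta)\setminus H_\lambda(\gamma)$ that are
based within $Ll$ of $\gamma$. Then $\int_In(\lambda)\dl\le3L$.
\end{lem}

\begin{proof}
Let $\tau$ be a shortest path from the opposite corner to $\gamma$. Let $\tau'$
be obtained from $\tau$ by deleting its last $3Ll$ edges, or all of its edges
if it has fewer. Every point of $\tau'$ is at distance at least $3Ll$ from
$\gamma$. Put
\[
Y=\gamma\cup\tau,\qquad Y'=\gamma\cup\tau'.
\]
Each of the other two sides of $\Delta$ forms a geodesic triangle with $\tau$
and a part of $\gamma$. By Lemma \ref{lem:third}, $\Delta\subset\overline Y$,
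and so $H_\lambda(\Delta)\subset H_\lambda(Y)$ by \eqref{eq:monotone}.

Let $A$ be the set of cells of $H_\lambda(Y')$ based within $Ll$ of $\gamma$.
By Point 1 of Lemma \ref{lem:hull}, the other cells of $H_\lambda(Y')$ are
based within $Ll$ of $\tau'$. Since $L>1$, the cells of $A$ share no edge with
these other cells, nor with $\tau'$. As $H_\lambda(Y')$ is attached to $Y'$, it
follows that $A$ is attached to $\gamma$. By Point 4 of Lemma \ref{lem:hull},
$A\subset H_\lambda(\gamma)$.

Hence the cells counted by $n(\lambda)$ all belong to
$H_\lambda(Y)\setminus H_\lambda(Y')$. Since $|Y\setminus Y'|\le3Ll$, Lemma
\ref{lem:average} completes the proof.
\end{proof}

\section{Lifting Arbitrary Solutions}\label{sec:lifting}

For each $g\in\Gamma$, choose a geodesic $\gamma_g$ from $1$ to $g$. For
$\lambda\in I$, put
\[
\sigma_\lambda(g)=\rho_{H_\lambda(\gamma_g)}(\gamma_g)\in F_k.
\]
This element is piecewise constant in $\lambda$, and $\sigma_\lambda(1)=1$. By
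Point 3 of Lemma \ref{lem:collapse}, we have $\pi(\sigma_\lambda(g))=g$. For a
letter $b=a_i^{\pm1}$, the geodesic $\gamma_{\pi(b)}$ is the edge labeled $b$,
by the girth bound. So the same point gives
\begin{equation}\label{eq:letters}
\Area(b,\sigma_\lambda(\pi(b)))=O(1).
\end{equation}

\begin{thm}\label{thm:section}
For all $g,h\in\Gamma$,
\[
\int_I\Area\big(\sigma_\lambda(g)\sigma_\lambda(h),\sigma_\lambda(gh)\big)\dl=O(1).
\]
\end{thm}

\begin{proof}
Let $\Delta$ be the triangle with sides $\gamma_g$, $g\gamma_h$ and
$\gamma_{gh}$, and put $\rho=\rho_{H_\lambda(\Delta)}$. By Lemma
\ref{lem:third} with $Y=\Delta$, and by Point 2 of Lemma \ref{lem:collapse},
\[
\rho(\gamma_g)\,\rho(g\gamma_h)=\rho(\gamma_{gh}).
\]
For each side $\gamma$, replace $\rho(\gamma)$ by
$\rho_{H_\lambda(\gamma)}(\gamma)$. By equivariance, the three elements become
$\sigma_\lambda(g)$, $\sigma_\lambda(h)$ and $\sigma_\lambda(gh)$. We have
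$H_\lambda(\gamma)\subset H_\lambda(\Delta)$, so by Point 4 of Lemma
\ref{lem:collapse} each replacement costs area $O(n(\lambda))$, with
$n(\lambda)$ as in Lemma \ref{lem:side}. By that lemma, the integral of this
cost is $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
With overwhelming probability, the presentation satisfies the conclusions of
Theorem \ref{thm:ollivier} and Lemma \ref{lem:blocks}. Fix such a presentation,
a finite system $\Sigma$, and a solution $y_0\in\Gamma^q$. Put
$\tilde y_\lambda=\sigma_\lambda(y_0)$, coordinate by coordinate.

Let $w\in\Sigma$ have length $p$, and let $g_1,\dots,g_p\in\Gamma$ be the
values of its letters at $y_0$, so that $g_1\cdots g_p=1$. In the product
$w(\tilde y_\lambda,a)$, replace the $i$-th factor by $\sigma_\lambda(g_i)$,
for every $i$. Each replacement costs an area whose integral over $I$ is
$O(1)$. Indeed, for a variable nothing changes, for the inverse of a variable
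we use Theorem \ref{thm:section} with $h=g^{-1}$, and for a constant we use
\eqref{eq:letters}. Next, $p-1$ applications of Theorem \ref{thm:section} turn
$\sigma_\lambda(g_1)\cdots\sigma_\lambda(g_p)$ into
$\sigma_\lambda(g_1\cdots g_p)=1$. Summing over $w$, we obtain
\[
\int_I\Area_\Sigma(\tilde y_\lambda)\dl=O(|\Sigma|).
\]
Since $I$ has length $\epsilon$, there are a constant $C$ and some
$\lambda\in I$ with $\Area_\Sigma(\tilde y_\lambda)\le C|\Sigma|$. Recall that
$s=O(\ln l)$. If $c_0$ is small enough and $|\Sigma|\le c_0\,l/\ln l$, then
$s(1+3C)|\Sigma|\le\epsilon l$. By Theorem \ref{thm:small},
$y_0=\pi(\tilde y_\lambda)$ is the image of a solution in $F_k$.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{Systems of Equations}

\begin{proof}[Proof of Theorem \ref{thm:massalha}]
The image of a solution in $F_k$ is a solution in $\Gamma$. A fixed finite
system satisfies $|\Sigma|\le c_0\,l/\ln l$ for large $l$, so the converse is
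given by Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
As in \cite{Ma1}, the system in Theorem \ref{thm:massalha} is understood to be
finite. The statement for an infinite system in finitely many variables follows
at once. By Guba's theorem \cite{Gu}, such a system has the same solutions in
$F_k$ as one of its finite subsystems, and it suffices to lift the solutions of
that subsystem.
\end{rem}

\begin{example}
The order $l/\ln l$ in Theorem \ref{thm:main} is optimal. Cut a relator $r$
into consecutive pieces of length $\lfloor\frac12\log_{2k}l\rfloor$, the last
of which may be shorter. There are $O(l/\ln l)$ pieces, and at most $\sqrt l+1$
distinct words among them. For each such word $v$, introduce a variable $y_v$
and the equation $y_vv^{-1}=1$. Add the equation which says that the product of
variables that spells $r$ is trivial. This system has length $O(l/\ln l)$. It
has a solution in $\Gamma$, and none in $F_k$.
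\end{example}

\subsection{Universal Sentences}

The application to sentences is deduced as in \cite{KS1,Ma1}.

\begin{cor}
(\cite[Theorem 1.2]{Ma1}) Let $\psi$ be a Boolean combination of universal
sentences, possibly with constants, and let $0\le d<\frac12$. With overwhelming
probability, $\psi$ has the same truth value in the random group of density $d$
as in $F_k$.
\end{cor}

\begin{proof}
It suffices to treat a sentence of the form
\[
\exists y\quad\Sigma(y,a)=1\ \wedge\ v_1(y,a)\neq1\ \wedge\dots\wedge\ v_n(y,a)\neq1.
\]
If it has a witness in $F_k$, then by the girth bound the image of this witness
is a witness in $\Gamma$, with overwhelming probability. Conversely, with
overwhelming probability every witness in $\Gamma$ is the image of a solution
of $\Sigma$ in $F_k$. Such a solution satisfies the inequations, because its
image does.
\end{proof}

\end{document}
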